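\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1.} #2\par\smallskip}

\title{Relative Stone-Weierstrass theorem along non-compact subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
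Banecki's relative Stone-Weierstrass theorem approximates mappings into uniformly retract rational real varieties by regular ones, with interpolation along a compact set. We prove a version without compactness, under a condition on the homotopy at infinity which is necessary and sufficient. It rests on a homotopy extension theorem for regular homotopies. We also answer Banecki's question whether compactness can simply be deleted from his statement. It can for interpolation along curves, but not along surfaces, and no compact target of positive dimension allows it to be deleted in general.
\end{abstract}

\section{Introduction}
By a \emph{variety} we mean a real affine variety in the sense of \cite{BCR}, always regarded as an algebraic subset of a Euclidean space. A mapping from an arbitrary set $S\subset\R^m$ to a variety is \emph{regular} if its coordinates are quotients of polynomials whose denominators have no zeros in $S$. Topological terms refer to the Euclidean topology unless the Zariski topology is named. We write $I:=[0,1]$, and we call a homotopy \emph{regular} if it is a regular mapping on $S\times I$.

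Following \cite{Ba1}, a variety $Y$ is \emph{uniformly retract rational} if it is covered by Zariski open sets $V$ whose identity mappings factor regularly through Zariski open subsets of Euclidean spaces. Spheres and Grassmannians are examples, and by \cite{Ba2} so is every non-singular retract rational variety. Our starting point is the following theorem of Banecki.

\begin{thm}[{\cite[Theorem 1.3]{Ba1}}]\label{old}
Let $Y$ be uniformly retract rational. Let $X$ be a variety, $Z\subset X$ a Zariski closed subset and $C\subset X$ a closed semialgebraic set. Let $f:C\to Y$ be continuous, regular on $Z\cap C$, and homotopic to a regular mapping. If $Z\cap C$ is compact, then $f$ is a limit, in the compact-open topology, of regular mappings equal to $f$ on $Z\cap C$. No other varieties $Y$ have this property.
\end{thm}

The theorem has been applied in \cite{Ba3,BiKu,Ku}. Whether compactness of $Z\cap C$ is needed was left open in \cite[Remark 1.3.1 and Section 6]{Ba1}, and the assumption is retained in the later account \cite{Ba3}. We show that it is needed, and we find the exact condition which takes its place.

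\begin{defi}
Let $S\subset C$ be closed. A homotopy $H:C\times I\to Y$ is \emph{regular at infinity along $S$} if its restriction to $(S\setminus L)\times I$ is regular for some compact set $L\subset S$.
\end{defi}

\begin{thm}\label{main}
Let $Y$ be uniformly retract rational. Let $X$ be a variety, $Z\subset X$ a Zariski closed subset, $C\subset X$ a closed semialgebraic set, and $S:=Z\cap C$. For a continuous mapping $f:C\to Y$ with $f|_S$ regular, the following are equivalent:
\begin{enumerate}
\item[(1)] $f$ is a limit, in the compact-open topology, of regular mappings $C\to Y$ equal to $f$ on $S$;
\item[(2)] $f$ is homotopic to a regular mapping relative to $S$;
\item[(3)] $f$ is homotopic to a regular mapping through a homotopy which is regular at infinity along $S$.
\end{enumerate}
\end{thm}

When $S$ is compact, every homotopy is regular at infinity along $S$, and $(3)\Rightarrow(1)$ becomes Theorem \ref{old}. In particular this implication still characterises uniformly retract rational varieties. For smooth $f$ and non-singular $C=X$ and $Z$, the weaker implication $(2)\Rightarrow(1)$ is contained in \cite[Theorem 1.6]{BaKu}.

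\begin{rem}
In \cite[Section 5]{Ba1} the $\CC^\infty$ version of Theorem \ref{old} is derived from the $\CC^0$ version with no further use of the compactness of $S$. It therefore also holds for non-compact $S$ under condition (3).
\end{rem}

The heart of the proof is an algebraic counterpart of Borsuk's homotopy extension theorem. Nothing in it is assumed compact, and the source may be singular.

\begin{thm}\label{hep}
Let $Y$, $C$ and $S$ be as in Theorem \ref{main}. Let $g:C\to Y$ be regular and let $H:S\times I\to Y$ be a regular homotopy starting at $g|_S$. Then $H$ extends to a regular homotopy $C\times I\to Y$ starting at $g$.
\end{thm}

For many non-compact sets $S$ the condition at infinity can always be arranged.

\begin{thm}\label{auto}
The approximation statement of Theorem \ref{old} remains true if compactness of $S=Z\cap C$ is replaced by either of the following weaker assumptions:
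\begin{enumerate}
\item[(a)] outside some ball, $S$ has dimension at most one;
\item[(b)] there is a regular homotopy $S\times I\to S$ from the identity to a mapping with bounded image.
\end{enumerate}
\end{thm}

The bound in (a) is optimal, and the failure in higher dimensions affects every target with non-trivial homology modulo $2$ in a positive degree.

\begin{thm}\label{neg}
\begin{enumerate}
\item[(a)] On the non-singular surface
\[Z:=\{(x,y,z)\in\R^3: y^2-(1+x^2)z^2=1\}\]
there is a null-homotopic regular mapping to the circle which has no regular extension to $\R^3$.
\item[(b)] Let $Y$ be uniformly retract rational, with $H_p(Y;\mathbb Z/2)\neq0$ for some $p\geq1$. Then there are an algebraic subset $Z$ of a Euclidean space and a null-homotopic regular mapping $Z\to Y$ which has no regular extension to that space.
\end{enumerate}
\end{thm}

These mappings extend continuously, and the extensions are null-homotopic. They therefore satisfy all the assumptions of Theorem \ref{old} except compactness. We record three consequences of the theorems above.

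\begin{cor}
A compact variety $Y$ has the property of Theorem \ref{old} with the compactness of $Z\cap C$ deleted if and only if $Y$ is finite.
\end{cor}
\begin{proof}
Such a variety is uniformly retract rational by Theorem \ref{old}, hence non-singular. The fundamental class of a component of positive dimension would contradict Theorem \ref{neg}(b). Conversely, homotopic mappings into a finite set are equal.
\end{proof}

\begin{cor}
Let $Y$ be uniformly retract rational and let $Z$ be a Zariski closed subset of a variety $X$. Suppose that $Z$ is a curve, or is isomorphic to the product of a compact variety and an algebraic cone. Then a regular mapping $Z\to Y$ extends regularly to $X$ as soon as it is homotopic to one which does.
\end{cor}
\begin{proof}
Extend the homotopy continuously to $X$ and apply Theorem \ref{auto}.
\end{proof}

\begin{cor}\label{retract}
A non-empty variety $Y\subset\R^k$ admits a regular retraction $r:\R^k\to Y$ if and only if it is uniformly retract rational and $\id_Y$ is joined to a constant mapping by a regular homotopy. For such $Y$, Theorem \ref{old} holds with no compactness assumption.
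\end{cor}
\begin{proof}
For sufficiency apply Theorem \ref{hep} with $C=\R^k$ and $S=Y$. For necessity use the homotopy $r(ty)$. Finally, the homotopy $r(tf(x))$ satisfies condition (3).
\end{proof}

In summary, for a given $f$ we have
\[(1)\iff(2)\iff(3)\implies f\text{ is homotopic to a regular mapping},\]
and the last arrow can always be reversed when $\dim S\leq1$, but not when $\dim S=2$. We do not classify all the non-compact targets for which it can always be reversed. They include the varieties of Corollary \ref{retract}, and their connected components must be acyclic modulo $2$.

\section{Preliminaries}
We write $\RR(C)$ for the ring of regular functions on a set $C\subset\R^m$, and $\I(V)$ for the ideal of polynomials vanishing on $V$. Three standard facts will be used.
\begin{enumerate}
\item[(R1)] Regularity is local in the Zariski topology of $C$.
\item[(R2)] If $S\subset C$ is Zariski closed, then $\RR(C)\to\RR(S)$ is surjective. Indeed, $p/q$ extends as $pq/(q^2+\varphi^2)$, where $\varphi$ is an equation of $S$.
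\item[(R3)] If $C$ is closed and semialgebraic, then continuous semialgebraic functions on $C$ have polynomial growth \cite[Proposition 2.6.2]{BCR}. Hence every open semialgebraic neighbourhood of $C\times\{0\}$ in $C\times\R^n$, or in $C\times I$, contains all $(x,v)$ with $\|v\|\leq1/\Lambda(x)$ for some positive polynomial $\Lambda$.
\end{enumerate}

From now on $Y\subset\R^k$ is a uniformly retract rational variety. It is non-singular \cite[Observation 1.4]{Ba1}, so its irreducible components are disjoint. We fix one of the \emph{strong dominating sprays} constructed by Banecki.

\begin{thm}[{\cite[Theorem 2.6 and Lemma 2.10]{Ba1}}]
There are Zariski open sets $M\subset Y\times\R^n$ and $N\subset Y\times Y$, and regular mappings $\sigma:M\to Y$ and $\tau:N\to\R^n$, with the following properties. The set $M$ contains all $(y,v)$ with $\|v\|<1$. The set $N$ contains the diagonal, on which $\tau$ vanishes. For $(y,z)\in N$ one has $(y,\tau(y,z))\in M$ and $\sigma(y,\tau(y,z))=z$.
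\end{thm}

In particular $\sigma(y,0)=y$. The set
\[\Omega:=\{(y,z)\in N:\|\tau(y,z)\|<1\}\]
is an open semialgebraic neighbourhood of the diagonal.

For a homotopy $H$ we put $H_t:=H(\cdot,t)$. Its reverse is $H^{-1}$, and $G*H$ means $G$ followed by $H$. Two homotopies on $C$ are \emph{equivalent} if they are homotopic relative to $C\times\{0,1\}$. Borsuk's theorem \cite[p.~94]{Bo} says that closed subsets of metric spaces have the homotopy extension property for mappings into manifolds. Consequently:
\begin{enumerate}
\item[(B)] If the restriction of a homotopy $H$ to a closed set $A\subset C$ is equivalent to $H'$, then $H$ is equivalent to a homotopy which equals $H'$ on $A\times I$.
\end{enumerate}
If $(g,f)$ takes values in $\Omega$, then $g$ and $f$ are joined by the homotopy
\[[g,f](x,t):=\sigma\bigl(g(x),t\,\tau(g(x),f(x))\bigr),\]
which is regular if $g$ and $f$ are. We call $H$ \emph{short} if $(H_t,H_1)$ takes values in $\Omega$ for all $t$. A short homotopy is equivalent to $[H_0,H_1]$: follow $H$ until time $u$, continue with $[H_u,H_1]$, and let $u$ vary.

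The next two lemmas are variants of \cite[Lemma 4.1]{Ba1} which need no compactness.

\begin{lem}\label{cut}
Let $C\subset\R^m$ be closed and semialgebraic, let $q\in\RR(C)$, and let $U\subset C\times I$ be an open semialgebraic set containing $C\times\{0\}$ and $q^{-1}(0)\times I$. Then $U$ contains the graph of $1/(1+\Lambda q^2)$ for some positive polynomial $\Lambda$.
\end{lem}
\begin{proof}
Let $\Lambda_0$ be the polynomial given by (R3) for $U$. The projection $B\subset C$ of the complement of $U$ is closed and semialgebraic, and $q$ has no zeros on it. Using (R3) again, choose $\Lambda$ with $\Lambda\geq\Lambda_0/q^2$ on $B$.
\end{proof}

\begin{lem}\label{corr}
Let $C\subset\R^m$ be closed and semialgebraic, $S\subset C$ Zariski closed, and $\rho:C\to(0,1]$ continuous and semialgebraic. Let $h:C\to Y$ and $f:S\to Y$ be regular, with $(h,f)(S)\subset N$ and $\|\tau(h,f)\|<\rho$ on $S$. Then there is a regular $\psi:C\to\R^n$ such that $\|\psi\|<\rho$ and $\sigma(h,\psi)$ extends $f$.
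\end{lem}
\begin{proof}
Extend $\tau(h,f)$ to a regular $\Psi:C\to\R^n$. Apply Lemma \ref{cut} to an equation of $S$ and the set $\{(x,s):s\|\Psi(x)\|<\rho(x)\}$, and multiply $\Psi$ by the resulting function.
\end{proof}

We also use the device for clearing denominators from \cite[Lemma 3.2]{Ba1} and \cite[Lemma 6.4]{BaKu}, in a form which allows reducible sources.

\begin{lem}\label{den}
Let $F:C\to Y$ be regular. Let $P\in\RR(C)[v]^k$ and $Q\in\RR(C)[v]$, where $v$ is one variable, and put $q:=Q(\cdot,0)$. Suppose that $P(\cdot,0)=qF$ and that $P/Q\in Y$ wherever $Q\neq0$. Then
\[O:=\{(x,w)\in C\times\R: q(x)=0\text{ or }Q(x,q(x)^2w)\neq0\}\]
is a Zariski open neighbourhood of $C\times\{0\}$, and
\[\Phi(x,w):=\begin{cases}(P/Q)(x,q(x)^2w)&\text{if }q(x)\neq0,\\ F(x)&\text{if }q(x)=0\end{cases}\]
is a regular mapping $O\to Y$ with $\Phi(\cdot,0)=F$.
\end{lem}
\begin{proof}
Write $Q=q+vQ_1$ and $P=QF+vP_1$. Then
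\[\Phi(x,w)=F(x)+\frac{qwP_1(x,q^2w)}{1+qwQ_1(x,q^2w)},\]
and $O$ is the set where this denominator is non-zero.
\end{proof}

\begin{lem}\label{ret}
Let $y_1,\dots,y_l$ be points of an irreducible component $Y_0$ of $Y$. There are a polynomial $Q$ on $\R^k$, non-zero at every $y_j$, and $E\in\I(Y_0)^k$, such that $r:=\id+E/Q$ maps $\{Q\neq0\}$ into $Y_0$.
\end{lem}
\begin{proof}
By irreducibility there is $y_0\in Y_0$ such that $V:=\{z:(y_0,z)\in N\}$ contains all the $y_j$. Extend $\tau(y_0,\cdot)$ regularly to a Zariski open subset of $\R^k$ containing $V$, and compose with $\sigma(y_0,\cdot)$. We obtain a rational mapping $r=P/Q$ from $\R^k$ to $Y$, with $Q\neq0$ and $r=\id$ on $V$. Its image is irreducible and meets $Y_0$, so it lies in $Y_0$. The polynomial mapping $E:=P-Q\cdot\id$ vanishes on $V\cap Y_0$, hence on $Y_0$.
\end{proof}

\section{Extending regular homotopies}
Over a non-compact set a homotopy cannot in general be cut into finitely many short ones. We use Noetherian induction instead, based on the following proposition.

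\begin{prop}\label{generic}
Let $S\subset\R^m$ be non-empty and let $H:S\times I\to Y$ be regular. There are a Zariski closed subset $S_1\subsetneq S$, a Zariski open set $W\subset\R^{m+1}$ containing $(S\setminus S_1)\times I$, and a regular mapping $\widehat H:W\to Y$ equal to $H$ on $(S\setminus S_1)\times I$.
\end{prop}

The difficulty is that the paths $H(x,\cdot)$ may cross the poles of every rational retraction $r$. We shall extend $H$ as a mapping $h$ into $\R^k$ in such a way that these poles cancel in $r(h)$. Adjusting a mapping modulo the denominator of $r$ by means of Nakayama's lemma is an idea used at a single point in \cite{Ba2}. To make it work along whole paths we re-embed the polar divisor, in the spirit of the presentation lemmas of Quillen and Gabber.

\begin{proof}
\step{1}{Translation into algebra.}
Let $V$ be an irreducible component of the Zariski closure of $S$, so that $S\cap V$ is Zariski dense in $V$. Let $A$ be the localisation of $\R[x]=\R[x_1,\dots,x_m]$ at $\I(V)$, with maximal ideal $\mm$ and residue field $K=\R(V)$. A bar denotes reduction modulo $\mm$.

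Let $\Sigma$ consist of those polynomials in $K[t]$ which, for some non-empty Zariski open $V'\subset V$, have coefficients regular on $V'$ and no zeros in $(S\cap V')\times I$. This is a multiplicative set which does not contain $0$ and contains all divisors of its elements. Put $R:=\Sigma^{-1}K[t]$, and let $\widetilde R\subset\R(x,t)$ be the localisation of $A[t]$ at the preimage of $\Sigma$. Then $\widetilde R/\mm\widetilde R=R$, and an element of $\widetilde R$ is a unit if and only if its reduction is. In particular $\mm\widetilde R$ lies in the Jacobson radical.

Write $H=p/q$, where $p$ and $q$ are polynomial and $q$ has no zeros in $S\times I$. Then $p/q\in\widetilde R^k$. Its reduction $\eta\in R^k$ satisfies the equations of $Y$, and hence those of one component $Y_0$, because $R$ is a domain. A polynomial vanishes at $\eta$ if and only if it vanishes on $H((S\cap V)\times I)$, so this set lies in $Y_0$.

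It suffices to lift $\eta$ to an element $\widehat H\in\widetilde R^k$ satisfying the equations of $Y_0$. Indeed, $\widehat H$ then has a polynomial denominator without zeros on some $(S\cap V')\times I$. We choose $V'$ disjoint from the other components of the Zariski closure of $S$, put $S_1:=S\setminus V'$, and let $W$ be the set where the denominator is non-zero.

\step{2}{A lift near the poles.}
By Lemma \ref{ret} there is a retraction $r=\id+E/Q$ onto $Y_0$ with $Q(\eta)\neq0$. Write $Q(\eta)R=bR$, where $b\in K[t]$ is monic and has no irreducible factor in $\Sigma$. If $b=1$, we take $\widehat H:=r(p/q)$. Assume that $b\neq1$. Let $\mathcal O$ be the localisation of $A[t]$ at the polynomials whose reductions are prime to $b$. It contains $\widetilde R$, and $R/bR=K[t]/(b)$.

Let $\pi$ be an irreducible factor of $b$, and let $\mathfrak P_\pi$ be the kernel of $\R[x,t]\to K[t]/(\pi)$. This ideal is finitely generated, so over a suitable $V'$ it vanishes at every zero of $\pi$. As $\pi\notin\Sigma$, it has a zero $(x_\pi,t_\pi)\in(S\cap V)\times I$. Choose a second retraction $r'=\id+E'/Q'$ with $Q'$ non-zero at all the points $H(x_\pi,t_\pi)$. The polynomial $q^{\deg Q'}Q'(p/q)$ belongs to no $\mathfrak P_\pi$, so it is a unit of $\mathcal O$. Thus
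\[\phi:=r'(p/q)\in\mathcal O^k\]
lifts $\eta$ and satisfies the equations of $Y_0$.

Up to a unit of $\mathcal O$, the element $Q(\phi)$ is a polynomial $d\in A[t]$, and $\bar d=bc$ with $c\in K[t]$ prime to $b$. We may multiply $d$ by a unit of $A$ and by a power of $t-t_0$, where $t_0\in\R$ and $b(t_0)\neq0$. In this way we arrange that $c$ is monic and $\deg c\geq\deg b$.

\step{3}{Re-embedding the polar divisor.}
Choose monic lifts $\tilde b,\tilde c\in A[t]$ of $b,c$. With a new variable $s$, put
\[B:=\widetilde R[s]/\bigl((s-t)\tilde c(s)+\tilde b(s)\bigr),\qquad D:=B/d(s)B.\]
The polynomial defining $B$ is monic in $s$, so $B$ is a finite free $\widetilde R$-module. In
\[D/\mm D=R[s]/\bigl((s-t)c(s)+b(s),\ b(s)c(s)\bigr)\]
the element $c(s)$ divides $b(s)$, while the two generate the unit ideal. So $c(s)$ is a unit there, and the relations amount to $b(s)=0$ and $s=t$. That is, $D/\mm D=R/bR$.

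By Nakayama's lemma, $\widetilde R\to D$ is surjective. Its kernel is therefore the zeroth Fitting ideal of the module $D$. This ideal does not depend on the presentation \cite[Section 20.2]{Ei}, so it is generated by the determinant $e$ of multiplication by $d(s)$ on $B$. Hence
\[D=\widetilde R/e\widetilde R,\qquad \bar eR=bR.\]

An element of $D$ which is invertible modulo $\mm D$ is invertible. Thus $t\mapsto s$ extends to a homomorphism of $A$-algebras $\iota:\mathcal O\to D$, whose reduction is the natural map onto $R/bR$. Let $h\in\widetilde R^k$ represent $\iota(\phi)$. Then $\bar h\equiv\eta$ modulo $b$. After adding multiples of $e$ to the coordinates of $h$, we have $\bar h=\eta$.

In $D$ we have $Q(h)=\iota(Q(\phi))=0$ and $E(h)=\iota(E(\phi))=0$, so $e$ divides both $Q(h)$ and $E(h)$. The reductions of $Q(h)$ and $e$ generate the same non-zero ideal $bR$ of the domain $R$. Therefore $Q(h)/e$ is a unit of $\widetilde R$, and
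\[\widehat H:=r(h)=h+E(h)/Q(h)\]
belongs to $\widetilde R^k$. It satisfies the equations of $Y_0$. It lifts $\eta$, because $E(\eta)=0$ and $Q(\eta)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hep}]
We use Noetherian induction on the Zariski closed set $S\subset C$, the empty case being trivial. Take $S_1$, $W$ and $\widehat H$ from Proposition \ref{generic}. By induction there is a regular $G:C\times I\to Y$ with $G_0=g$ and $G=H$ on $S_1\times I$.

\step{1}{Transport along $\widehat H$.}
Consider the mapping
\[T(y,x,a,b):=\sigma\bigl(\widehat H(x,b),\tau(\widehat H(x,a),y)\bigr)\]
on the Zariski open set $\mathcal D\subset Y\times C\times\R^2$ where the formula makes sense and $x\notin S_1$. We have $T(y,x,a,a)=y$ whenever the left side is defined. For $x\in S\setminus S_1$ and $a,b\in I$, the point $(H(x,a),x,a,b)$ lies in $\mathcal D$, and
\begin{equation}\label{transport}
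T(H(x,a),x,a,b)=H(x,b).\tag{$*$}
\end{equation}
Write $T=P/Q$ with $P,Q$ polynomial and $Q\neq0$ on $\mathcal D$. After multiplying by an equation of the complement of $\mathcal D$, we may assume that $P$ and $Q$ vanish on that complement. The regular function
\[q_0(x,t):=Q(H(x,t),x,t,t)\]
on $S\times I$ has zero set $S_1\times I$. Extend it regularly to $C\times I$.

\step{2}{Extending a slowed-down homotopy.}
The set of $(x,t,s)\in S\times I\times I$ with $(G(x,st),H(x,st))\in\Omega$ contains all points with $s=0$ or $x\in S_1$. Lemma \ref{cut} gives a positive polynomial $\Lambda(x,t)$ such that the regular functions
\[\theta:=\frac1{1+\Lambda q_0^2},\qquad\lambda:=t\theta\]
from $C\times I$ to $I$ satisfy $(G(x,\lambda),H(x,\lambda))\in\Omega$ on $S\times I$.

The mapping equal to $H(x,\lambda)$ on $S\times I$ and to $g$ on $C\times\{0\}$ is regular on the union of these sets. Indeed, if $u:C\times I\to\R^k$ is a regular extension of the first piece, then $u(x,t)-u(x,0)+g(x)$ extends both. Lemma \ref{corr}, applied with $h=G(x,\lambda)$ and $\rho=1$, gives a regular $F:C\times I\to Y$ such that
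\[F_0=g,\qquad F(x,t)=H(x,\lambda(x,t))\quad\text{for }x\in S.\]

\step{3}{Recovering the original speed.}
Apply Lemma \ref{den} over $C\times I$ to $F$ and to the polynomials $P(F,x,\lambda,\lambda+v)$ and $Q(F,x,\lambda,\lambda+v)$. We obtain $q=Q(F,x,\lambda,\lambda)$ and $\Phi:O\to Y$.

On $S\times I$ we have $q(x,t)=q_0(x,\lambda)$, so there $q$ has zero set $S_1\times I$. Divided differences of a regular function are regular. Hence $q=q_0-(t-\lambda)\delta$ for some $\delta\in\RR(S\times I)$. Since $t-\lambda=t\Lambda\theta q_0^2$, this gives
\[q=q_0e,\qquad e:=1-t\Lambda\theta q_0\delta.\]
The function $e$ equals $1$ where $q_0=0$, and is non-zero elsewhere because $q$ is. Thus $w:=\Lambda\theta/e^2$ is regular on $S\times I$ and satisfies $q^2tw=t-\lambda$. Extend $w$ regularly to $C\times I$.

The set of $(x,t,s)\in C\times I\times I$ with $(x,t,stw)\in O$ contains all points with $s=0$. It also contains those with $x\in S$: for $x\in S_1$ we have $q=0$, and for $x\in S\setminus S_1$ we have $\lambda+q^2stw=\lambda+s(t-\lambda)\in I$. By Lemma \ref{cut} there is a regular function $\chi$ on $C\times I$, equal to $1$ on $S\times I$, for which
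\[\widetilde H(x,t):=\Phi(x,t,\chi tw)\]
is defined on all of $C\times I$. This is a regular homotopy starting at $g$. On $(S\setminus S_1)\times I$ it equals $H$ by \eqref{transport}. On $S_1\times I$ we have $\lambda=t$ and $\widetilde H=F=H$.
\end{proof}

\section{$\CC^0$ approximation}
In this section we prove Theorem \ref{main}. For $a>0$ put $S^a:=\{x\in S:\|x\|\geq a\}$. The implication $(2)\Rightarrow(3)$ is immediate, because $f|_S$ is regular.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By semialgebraic triviality \cite[Theorem 9.3.2]{BCR}, the norm makes the pair $(C,S)$ a product over $[a,\infty)$ for large $a$. Hence there is a homotopy $d_t:C\to C$ with $d_0=\id$, $d_t(S)\subset S$ and $d_1(C)$ compact. Choose a regular $g$ equal to $f$ on $S$ and such that $(g,f)(d_1(C))\subset\Omega$. The homotopy
\[(g\circ d)*[g\circ d_1,f\circ d_1]*(f\circ d)^{-1}\]
joins $g$ to $f$. On $S$ it is equivalent to a stationary one, so (B) gives (2).
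\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Let $H$ be a homotopy from a regular mapping $g$ to $f$ which is regular on $S^a\times I$.

\step{1}{Making the homotopy short at infinity.}
We show that, after changing $g$, $H$ and $a$, we may instead assume that $H$ is short on $S^a$. This is trivial if $S$ is compact. Otherwise, let $S'\subset S$ be the Zariski closure of $S^a$ in $C$. Write $H=P/Q$ on $S^a\times I$, with $P,Q$ polynomial and $Q\neq0$ there. By Zariski density, Lemma \ref{den} applies over $S'$ with $F=g$. It gives $q$, which has no zeros on $S^a$, and $\Phi:O\to Y$. For a large integer $\nu$ put
\[\Lambda:=\Bigl(\frac{\|x\|}{2a}\Bigr)^{2\nu},\qquad w:=\frac{\Lambda}{1+\Lambda q^2},\qquad\theta:=q^2w\in I.\]
For $x\in S^a$ and $t\in I$, the value $\Phi(x,tw(x))$ is defined and equals $H(x,t\theta(x))$. On the compact set $\{x\in S':\|x\|\leq a\}$ we have $0\leq w\leq4^{-\nu}$. So for large $\nu$, the formula $\Phi(x,tw(x))$ defines a regular homotopy on all of $S'$. By Theorem \ref{hep} it extends to a regular homotopy $G$ on $C$ starting at $g$.

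By (R3) there is a positive polynomial $\Lambda_0$ such that $(H(x,t),f(x))\in\Omega$ whenever $x\in S^a$ and $1-t\leq1/\Lambda_0(x)$. For large $\nu$ we have $\Lambda\geq\Lambda_0/q^2$ on $S^{4a}$, and so $1-\theta\leq1/\Lambda_0$ there. On $S^{4a}$ the homotopy $G^{-1}*H$ is equivalent to $H(x,\theta+t(1-\theta))$, which is therefore short. By (B), the regular mapping $G_1$ is joined to $f$ by a homotopy which is short on $S^{4a}$.

\step{2}{Approximating a compactly supported deformation.}
Now let $H$ be short on $S^a$. Fix a compact set $L\subset C$ and $0<\varepsilon<1$. Increase $a$ so that $\|x\|\leq a$ on $L$. Let $\chi:C\to I$ be continuous, compactly supported, and equal to $1$ for $\|x\|\leq a+1$. Let $\rho:C\to[\varepsilon,1]$ be continuous and semialgebraic, equal to $\varepsilon$ for $\|x\|\leq a$ and to $1$ for $\|x\|\geq a+1$. The homotopy $F(x,t):=H(x,t\chi(x))$ is stationary outside a compact set. Moreover $F_1=f$ on $L$, and $\|\tau(F_1,f)\|<\rho$ on $S$.

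For a sufficiently fine subdivision $0=t_0<\dots<t_l=1$, the mappings $v_j:=\tau(F_{t_{j-1}},F_{t_j})$ are defined, continuous and compactly supported. Put $v:=(v_1,\dots,v_l)$ and
\[\Psi(x,u_1,\dots,u_l):=\sigma\bigl(\cdots\sigma(\sigma(g(x),u_1),u_2)\cdots,u_l\bigr),\]
so that $F_1(x)=\Psi(x,v(x))$. Let $U\subset C\times\R^{nl}$ be the set of $(x,u)$ for which $y=\Psi(x,u)$ is defined and satisfies the following two conditions:
\begin{itemize}
\item if $x\in S$, then $(y,f(x))\in N$ and $\|\tau(y,f(x))\|<\rho(x)$;
\item if $x\in L$, then $\|y-f(x)\|<\varepsilon$.
\end{itemize}
This is an open neighbourhood of the graph of $v$. Over the complement of a large ball, $U$ is semialgebraic and $v=0$. By (R3) and compactness, there is a positive polynomial $\Lambda_1$ such that $(x,u)\in U$ whenever $\|u-v(x)\|\leq1/\Lambda_1(x)$.

The regular functions on $C$ which tend to $0$ at infinity form an algebra which separates points and has no common zero. By the Stone-Weierstrass theorem for locally compact spaces, there is a regular $u:C\to\R^{nl}$ with $\|u-\Lambda_1v\|\leq1$ on $C$. Then the graph of $u/\Lambda_1$ lies in $U$, and $h(x):=\Psi(x,u(x)/\Lambda_1(x))$ is regular on $C$.

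\step{3}{Interpolating.}
Lemma \ref{corr} gives a regular mapping $\widetilde f=\sigma(h,\psi)$ equal to $f$ on $S$. On $L$ we have $\|h-f\|<\varepsilon$ and $\|\psi\|<\varepsilon$. Since $\sigma$ is continuous and $f(L)\times\{0\}$ is compact, $\widetilde f$ tends to $f$ uniformly on $L$ as $\varepsilon\to0$.
\end{proof}

\section{Homotopies at infinity}
We now prove Theorem \ref{auto}. Call a homotopy \emph{algebraic} if it is equivalent to a regular one. Let $H$ be a homotopy on $C$ from a regular mapping $g$ to $f$. By (B) and Theorem \ref{main}, it is enough to show that $H$ is algebraic on $S^a$ for some $a$.

\begin{lem}\label{alg}
Let $A\subset\R^m$ be closed and semialgebraic.
\begin{enumerate}
\item[(i)] A concatenation of algebraic homotopies on $A$ is algebraic.
\item[(ii)] If $A$ is compact, every homotopy between regular mappings $A\to Y$ is algebraic.
\end{enumerate}
\end{lem}
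\begin{proof}
(i) Let $G$ and $G'$ be regular homotopies with $G_1=G'_0$. Apply Theorem \ref{hep} to the pair $(A\times I,A\times\{0,1\})$, the initial mapping $G$, and the homotopy which is stationary on $A\times\{0\}$ and equals $G'$ on $A\times\{1\}$. The final mapping is a regular homotopy equivalent to $G*G'$.

(ii) Apply $(3)\Rightarrow(2)$ to the same pair; compare \cite[Corollary 1.7]{Ba1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}(b)]
Let $d$ be the given regular deformation of $S$. On $S$ the homotopy $H$ is equivalent to the concatenation of $g\circ d$, of $(x,t)\mapsto H(d_1(x),t)$, and of $(f\circ d)^{-1}$. The outer two are regular. The middle one is algebraic by Lemma \ref{alg}(ii), applied to a compact semialgebraic subset of $S$ containing $d_1(S)$. Now use Lemma \ref{alg}(i).
\end{proof}

For part (a) we join the values of $g$ and $f$ near infinity by a single rational curve. The approximation involved is a variant, with poles allowed, of the results on mappings from curves in \cite{BoKu,Ba3}.

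\begin{proof}[Proof of Theorem \ref{auto}(a)]
We increase $a$ freely. Then $S^a$ is a finite disjoint union of unbounded half-branches of algebraic curves, and distinct irreducible curves among these do not meet in $S^a$. By (R1) we may assume that all the half-branches lie on one irreducible curve, with function field $K$. On its non-singular projective model they converge to real points $p_1,\dots,p_l$. Let $B_j$ be the union of the one or two half-branches converging to $p_j$. On $S^a$ the mapping $g$, and hence $H$, takes values in one irreducible component $Y_0$ of $Y$.

\step{1}{$H$ is algebraic on each $B_j$.}
Let $s\in K$ be a local parameter at $p_j$, chosen positive near $p_j$ on $B_j$ if this is a single half-branch. Put $J:=(0,\infty)$ in that case and $J:=\R\setminus\{0\}$ otherwise. Near $p_j$ we regard $g$ and $f$ as functions of $s$; they are semialgebraic and meromorphic at $0$. By Lemma \ref{ret} there is a retraction $r=\id+E/Q$ onto $Y_0$ such that $Q(g)Q(f)$ has no zeros on $J_0:=\{s\in J:|s|\leq s_0\}$, for some small $s_0<1$.

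Define a continuous semialgebraic mapping $\ell:J\to Y_0$ as follows. Put $\ell(s):=g(s)$ for $|s|\leq s_0$ and $\ell(s):=f(1/s)$ for $|s|\geq1/s_0$. From $s_0$ to $1/s_0$, let $\ell$ follow a regular path homotopic to $H(s_0,\cdot)$ with fixed ends; it exists by Lemma \ref{alg}(ii). If $-s_0\in J$, do the same from $-s_0$ to $-1/s_0$. Put
\[\mu(s,t):=(1-t)s+t/s\in J.\]
Then $\ell\circ\mu$ is a homotopy from $g$ to $f$ on $J_0$. It is equivalent to $H$, because this is so over one point of each component of $J_0$ and the components are contractible.

Let $\Xi\subset\PP^1(\R)$ consist of $0$, $\infty$ and the zeros of $Q(\ell)$. These zeros are finite in number and lie in the interiors of the regular paths. So $\ell$ has a convergent Laurent expansion at each point of $\Xi$. Choose a regular $\omega:\PP^1(\R)\to[0,1/2]$ with zero set $\Xi$. For every $\nu$ there is $h\in\R(s)^k$ such that
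\[\|h-\ell\|\leq\omega^\nu\quad\text{on }J\setminus\Xi.\]
To find it, take a rational $h_0$ with no real poles outside $\Xi$, whose expansions at $\Xi$ agree with those of $\ell$ to a sufficiently high order. Then $(\ell-h_0)/\omega^\nu$ extends continuously to the closure of $J$ in $\PP^1(\R)$. Approximate it within $1$ by a regular $h_1$, and put $h:=h_0+\omega^\nu h_1$.

By (R3), applied to the graph of $1/\omega$, every continuous semialgebraic function on $J\setminus\Xi$ is bounded by a power of $1/\omega$. This applies to $\|\ell\|$ and to $1/|Q(\ell)|$. Since $E(\ell)=0$, the mean value inequality shows that for large $\nu$
\[|Q(h)|\geq\tfrac12|Q(\ell)|,\qquad\|r(h)-\ell\|\leq\omega^{\nu-\nu_0}\quad\text{on }J\setminus\Xi,\]
with $\nu_0$ independent of $\nu$. Thus $\gamma:=r(h)$ is a rational mapping of one variable which is locally bounded on $J$. It is therefore a regular mapping $J\to Y_0$, equal to $\ell$ on $J\cap\Xi$. The distance from $(\ell,\ell)$ to $(Y\times Y)\setminus\Omega$ is also bounded below by a power of $\omega$, so $(\gamma,\ell)(J)\subset\Omega$ for large $\nu$.

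The mapping $(s,t,u)\mapsto[\gamma,\ell](\mu(s,t),u)$ shows that $\ell\circ\mu$ is equivalent to
\[[\gamma(s),g]^{-1}*(\gamma\circ\mu)*[\gamma(1/s),f].\]
For large $a$ these three homotopies are regular on $B_j$, and Lemma \ref{alg}(i) applies.

\step{2}{Passing from the sets $B_j$ to $S^a$.}
Suppose that $H$ is short on $B_1,\dots,B_{j-1}$. We shall find a regular homotopy $G$ on $S^a$, starting at $g$, such that $G^{-1}*H$ is equivalent to a homotopy short on $B_1,\dots,B_j$. After $l$ such steps, the original homotopy is expressed up to equivalence as a concatenation of regular homotopies and a short homotopy between regular mappings. It is then algebraic by Lemma \ref{alg}(i).

By Step 1 we may assume that $H$ is regular on $B_j\times I$. As $B_j$ is Zariski dense in $S^a$, for large $a$ the same rational formula defines a regular mapping $F$ into $Y$ on a Zariski open neighbourhood of $(S^a\times\{0\})\cup(B_j\times I)$ in $S^a\times\R$, with $F(\cdot,0)=g$. Choose $u\in K$ with a pole at $p_j$ and zeros at the other points $p_i$, and put $\theta:=u^{2\nu}/(1+u^{2\nu})$. By (R3), the following hold for large $\nu$ and $a$:
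\begin{itemize}
\item $F(x,t)$ is defined for $x\in S^a$ and $0\leq t\leq\theta(x)$;
\item $(F(x,t),f(x))\in\Omega$ for $x\in B_i$ with $i<j$, and $0\leq t\leq\theta(x)$;
\item $(H(x,t),f(x))\in\Omega$ for $x\in B_j$ and $\theta(x)\leq t\leq1$.
\end{itemize}
Then $G(x,t):=F(x,t\theta(x))$ is as required.
\end{proof}

\section{Counterexamples}
\begin{proof}[Proof of Theorem \ref{neg}(a)]
We identify the circle with $\PP^1(\R)$ and define
\[f(x,y,z):=[y+1:z]=[(1+x^2)z:y-1].\]
At each point of $Z$ one of the two expressions makes sense, so $f$ is regular. The surface $Z$ is the disjoint union of two graphs over the $(x,z)$-plane, so $f$ is null-homotopic.

Suppose that $f$ has a regular extension to $\R^3$, and write it as $[a:b]$ with coprime polynomials $a,b$. At each real point, $a/b$ or $b/a$ belongs to the local ring. By unique factorisation, $a$ and $b$ have no common real zero. Put $d:=u^2-(1+x^2)v^2$. The mapping
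\[\pi(x,u,v):=\Bigl(x,\frac{u^2+(1+x^2)v^2}{d},\frac{2uv}{d}\Bigr)\]
sends $\{d\neq0\}$ into $Z$, and $f\circ\pi=[u:v]$. For large $\nu$, the functions $d^\nu\cdot(a\circ\pi)$ and $d^\nu\cdot(b\circ\pi)$ are polynomials, homogeneous of degree $2\nu$ in $(u,v)$. They must have the form $uc$ and $vc$, where $c$ is homogeneous of odd degree in $(u,v)$ and has no zeros outside $\{d=0\}$.

After dividing $c$ by a power of $d$, we may assume that $d$ does not divide $c$. The form $d$ is monic in $u$ and irreducible over $\R(x)$, since $1+x^2$ is not a square. So for a general real $x$ the binary forms $c$ and $d$ have no common non-trivial zero. But a real binary form of odd degree has a non-trivial real zero, which is a contradiction.
\end{proof}

Part (b) depends on a parity constraint. It is an instance of the classical congruences on fans \cite{BeBr}, familiar from the theory of algebraically constructible functions \cite{MP}; we include a proof. Let $\EE:=\{\pm1\}^m$ act on $\R^m$ by changing signs.

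\begin{lem}\label{parity}
Let $c<m$. Consider finitely many subsets of $\R^m\times\R^p$ of dimension at most $m$, each given by one polynomial equation and at most $c$ strict polynomial inequalities. Let $\beta(x)$ be the sum of the cardinalities of their fibres over $x\in\R^m$. Then $\sum_{e\in\EE}\beta(ex)$ is finite and even for all $x$ in a non-empty open subset of $(0,\infty)^m$.
\end{lem}
\begin{proof}
Write one of the sets as $V\cap\{a_1>0,\dots,a_c>0\}$, where $V$ is its Zariski closure, and let $a$ be any polynomial. We have $\dim V\leq m$. So after inverting a non-zero element of $\R[x]$, the coordinate ring of $V$ becomes a finite free module on which the quadratic form $\xi\mapsto\operatorname{Tr}(a\xi^2)$ is diagonal. By Hermite's theorem \cite{PRS}, the signature of this form on a finite-dimensional $\R$-algebra is the sum of the signs of $a$ at the real points. Hence, off a hypersurface, $\sum_{t:(x,t)\in V}\sgn a(x,t)$ is a sum of signs of polynomials in $x$.

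On $V$, the product $\prod_i(\sgn a_i+\sgn a_i^2)$ is $2^c$ times the characteristic function of our set. Expanding it and summing over all the sets, we obtain non-zero polynomials $d_0,\dots,d_l$ such that
\[2^c\beta(x)=\sum_{j=1}^l\sgn d_j(x)\quad\text{whenever }d_0(x)\neq0.\]
There is a non-empty open subset of $(0,\infty)^m$ on which one monomial of each $d_j$ exceeds in absolute value the sum of the absolute values of the others. For instance, take a neighbourhood of $(\varepsilon^{\alpha_1},\dots,\varepsilon^{\alpha_m})$, with the $\alpha_i$ linearly independent over $\mathbb Q$ and $\varepsilon$ small. For such $x$, each function $e\mapsto\sgn d_j(ex)$ is a character of $\EE$ up to sign, so its sum is $0$ or $\pm2^m$. Thus $2^{m-c}$ divides $\sum_e\beta(ex)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(b)]
Suppose the assertion is false. Then every null-homotopic regular mapping into $Y$ from a Zariski closed subset of any variety extends regularly to that variety.

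\step{1}{A cycle and a dual cycle.}
Choose a connected component $Y'$ of $Y$ and a non-zero class $\alpha\in H_p(Y';\mathbb Z/2)$. Represent $\alpha$ by a mapping $\phi:|\KK|\to Y'$, where $\KK$ is a finite $p$-dimensional simplicial complex whose $p$-simplices add up to a cycle modulo $2$. We realise $\KK$ as a subcomplex of a standard simplex, with barycentric coordinates $t_i$.

By the main theorem of \cite{BiKu}, a continuous mapping from a finite complex into a uniformly retract rational variety is a uniform limit of mappings regular on every simplex. We may thus assume that $\phi$ is regular on every simplex. The formula $t\mapsto(t_i^2/\sum_jt_j^2)_i$ sends the affine span $\langle\Delta\rangle$ of each simplex $\Delta$ regularly into $\Delta$, and on $|\KK|$ it is homotopic to the identity. After composing with it, $\phi$ is defined and regular on every $\langle\Delta\rangle$.

By Poincar\'e duality, there is a Borel-Moore cycle modulo $2$ of codimension $p$ in $Y'$ whose intersection number with $\alpha$ is $1$. Using a semialgebraic triangulation of the one-point compactification of $Y'$, we represent it by a closed semialgebraic union of simplices $\Sigma\subset Y'$. Write $\Sigma$ as a finite disjoint union of sets, each given by one equation and at most $c$ strict inequalities. Fix $m>c+p+2$ and put $T:=(\R\setminus\{0\})^m$.

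\step{2}{A family of cycles.}
We construct compatible regular mappings $F:T\times\langle\Delta\rangle\to Y'$, for $\Delta\in\KK$, such that $F(e,\cdot)=\phi$ for $e=(1,\dots,1)$ and $F(e,\cdot)$ is a fixed constant for the other $e\in\EE$. By induction on $\dim\Delta$, the mapping $F$ is already given on
\[Z:=(\EE\times\langle\Delta\rangle)\cup\bigcup_{\Gamma}\,(T\times\langle\Gamma\rangle),\]
where $\Gamma$ runs over the proper faces of $\Delta$.

We check that it is regular there. Let $t_0,\dots,t_q$ be the barycentric coordinates of $\Delta$, and use $t_1,\dots,t_q$ as coordinates on $\langle\Delta\rangle$. For $J\subset\{1,\dots,q\}$, let $\pi_J$ set the coordinates indexed by $J$ equal to zero. The regular $\R^k$-valued mapping
\[U(x,t):=\sum_{J\neq\emptyset}(-1)^{|J|+1}F(x,\pi_Jt)\]
equals $F$ wherever $t_1\cdots t_q=0$. Therefore
\[U(x,t)+\sum_{e\in\EE}\bigl(F(e,t)-U(e,t)\bigr)\prod_{i=1}^m\frac{1+e_ix_i}2\]
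equals $F$ on $Z\cap\{t_0\neq0\}$. Regularity on $Z$ follows by symmetry and (R1).

The set $Z$ deformation retracts onto $\EE\times\langle\Delta\rangle$, and $Y'$ is connected. So $F|_Z$ is null-homotopic, and by our supposition it extends regularly to $T\times\langle\Delta\rangle$. The extension takes values in $Y'$, since each connected component of its domain meets $Z$. This completes the construction. By homotopy invariance, $F(x,\cdot):|\KK|\to Y'$ represents $\alpha$ when $x$ lies in the positive orthant, and represents $0$ in the other orthants.

\step{3}{Counting intersections.}
The mapping $\sigma(y,\cdot)$ is a submersion at $0$, since it has the local right inverse $\tau(y,\cdot)$. By (R3) there is a positive polynomial $\Lambda$ such that $v\mapsto\sigma(y,v/\Lambda(y))$ is a submersion on the unit ball for every $y\in Y$. Stratify $\Sigma$ by Nash manifolds, compatibly with its triangulation, and replace $F$ by $\sigma(F,v/\Lambda(F))$ for a general $v$ in this ball. The represented classes do not change. By parametric transversality, $F$ is now transverse to all strata on each $T\times\Delta^\circ$, where $\Delta^\circ$ is the open simplex.

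By Sard's theorem, the same holds for $F(x,\cdot)$ on each $\Delta^\circ$ when $x$ lies outside a nowhere dense semialgebraic set. For such $x$, the number $\beta(x)$ of points $t\in|\KK|$ with $F(x,t)\in\Sigma$ computes the intersection number modulo $2$, and all these points lie in open $p$-simplices. So $\beta(x)$ is odd in the positive orthant and even in the others. Hence $\sum_{e\in\EE}\beta(ex)$ is odd for general $x$.

On the other hand, for each $p$-simplex $\Delta$ the preimage of $\Sigma$ in $T\times\Delta^\circ$ has dimension at most $m$. It is a finite disjoint union of sets given by one equation and at most $c+p+2$ strict inequalities: $c$ come from $\Sigma$, another $p+1$ from $\Delta^\circ$, and one from $T$. This contradicts Lemma \ref{parity}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba1} J. Banecki, \emph{Relative Stone-Weierstrass theorem for mappings between varieties}, arXiv:2408.09233.
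\bibitem{Ba2} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.
\bibitem{Ba3} J. Banecki, \emph{Homotopy properties of regular mappings into real retract rational varieties}, arXiv:2505.11203.
\bibitem{BaKu} J. Banecki and W. Kucharz, \emph{Approximation of maps between real algebraic varieties}; statements numbered as quoted in \cite{Ba1}.
\bibitem{BeBr} E. Becker and L. Br\"ocker, \emph{On the description of the reduced Witt ring}, J. Algebra 52 (1978), 328--346.
\bibitem{BiKu} M. Bilski and W. Kucharz, \emph{Approximation of maps from algebraic polyhedra to real algebraic varieties}, arXiv:2410.23457.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BoKu} J. Bochnak and W. Kucharz, \emph{The Weierstrass approximation theorem for maps between real algebraic varieties}, Math. Ann. 314 (1999), 601--612.
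\bibitem{Bo} K. Borsuk, \emph{Theory of Retracts}, PWN, Warsaw, 1967.
\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{Ku} W. Kucharz, \emph{Spaces of maps between real algebraic varieties}, arXiv:2408.13757.
\bibitem{MP} C. McCrory and A. Parusi\'nski, \emph{Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 527--552.
\bibitem{PRS} P. Pedersen, M.-F. Roy and A. Szpirglas, \emph{Counting real zeros in the multivariate case}, in: Computational Algebraic Geometry, Progr. Math. 109, Birkh\"auser, 1993, 203--224.
\end{thebibliography}

\end{document}
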